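\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{etoolbox}
\usepackage{mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{question}{Question}[section]

\newcounter{claim}[section]
\AtEndEnvironment{proof}{\setcounter{claim}{0}}
\newenvironment{claim}{\refstepcounter{claim}\par\medskip\noindent\textit{Claim~\theclaim:}\space}{\par}
\newenvironment{claimproof}{\par\noindent\textit{Proof:}\space}{\hfill$\blacksquare$\medskip\par}

\def\aut{\operatorname{Aut}}
\def\RM{\operatorname{RM}}
\def\B{\mathfrak B}

\title{Solubility and Left Nilpotency of Connected Skew Braces of Finite Morley Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

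\begin{document}
\maketitle

\begin{abstract}
\noindent We give short proofs that, for connected skew braces of finite Morley rank, binilpotency implies left nilpotency and bisolubility implies strong left solubility. This recovers the two main theorems of Ferrara, Invitti, Trombetti and Wagner, and removes their bound on the left chief length.
\end{abstract}

\section{Introduction}
Braces originate in the work of Rump \cite{rump} on set-theoretic solutions of the Yang--Baxter equation. The version in which the additive group may be non-abelian is due to Guarnieri and Vendramin \cite{gv}.

\begin{definition}
Two groups $B_+=(B,+)$ and $B_\circ=(B,\circ)$ on the same set form a \emph{skew brace} if
$$a\circ(b+c)=a\circ b-a+a\circ c\qquad\text{for all }a,b,c\in B.$$
The skew brace is \emph{binilpotent} (resp.\ \emph{bisoluble}) if both groups are nilpotent (resp.\ soluble).
\end{definition}

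Skew braces also have their own notions of nilpotency and solubility (Definition~\ref{d:series}), and one would like to know when these can be read off from the two groups. Ced\'o, Smoktunowicz and Vendramin \cite[Theorem 4.8]{csv} proved that finite binilpotent skew braces are left nilpotent; for an analogue in Lie theory, see \cite[Section 3.2]{dl}.

Ferrara, Invitti, Trombetti and Wagner, who began the model theory of skew braces in \cite{braces}, considered this problem for a connected skew brace $B$ of finite Morley rank. They proved that $B$ is left nilpotent if it is binilpotent \cite[Theorem 5.7]{fitw}, and weakly soluble if it is bisoluble of left chief length at most $3$ \cite[Proposition 4.6 and Theorem~4.9]{fitw}. The first proof uses Sylow theory, a decomposition into ideals, and homogeneous components. The second is a detailed analysis of the possible configurations of three chief factors. We shall prove the following by shorter arguments:
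\begin{enumerate}
\item $B$ is binilpotent if and only if it is left nilpotent of nilpotent type (Theorem \ref{t:nil}).
\item $B$ is bisoluble if and only if it is weakly soluble, if and only if it is strongly left soluble (Theorem \ref{t:sol}).
\end{enumerate}
The second statement holds for every left chief length. It therefore answers Question~6.2 and the first part of Question 6.1 of \cite{fitw}.

Both proofs use the fact that a map $x\mapsto v+tx$ of a field has exactly one fixed point when $t\ne1$. In the nilpotent case, this yields a fixed point for a transitive group. In the soluble case, it allows us to compare the sections of $B_+$ and $B_\circ$, and we conclude by looking at a field of least rank. No result of \cite{fitw} or \cite{braces} is used. Apart from elementary properties of rank, we rely only on the classical facts in Theorem \ref{t:facts}.

Several of the ideas have earlier sources. Linearising left chief factors, and playing the additive group of one field against the multiplicative group of another, are taken from \cite{fitw}; our Lemmas \ref{l:fields} and \ref{l:chief} are variants of parts of Lemmas 2.29 and 3.5 there. The triple factorisation of the semidirect product goes back to Sysak (see \cite[Section 2]{sv}), and our use of it is modelled on Kegel's theorem \cite{kegel} that a finite group $G=XY=XZ=YZ$ with $X,Y,Z$ nilpotent is nilpotent. Choosing a field of extremal rank is in the spirit of the unipotence theory of Burdges \cite{burdges} and Fr\'econ \cite{frecon}.

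\subsection{Layout of the paper}
Section \ref{sec:2} fixes the terminology and proves three lemmas on definable sections. Section~\ref{sec:3} describes the action on a left chief factor. The soluble case is treated in Section \ref{sec:4} and the nilpotent case in Section \ref{sec:5}; these two sections are independent of each other. We close in Section \ref{sec:6} with a remaining question.

\section{Preliminaries}\label{sec:2}

\subsection{Skew braces}
Let $B$ be a skew brace. Its two groups have the same identity $0$, and the formula $\lambda_a(b)=-a+a\circ b$ defines a homomorphism $\lambda:B_\circ\to\aut(B_+)$. With $a\ast b=\lambda_a(b)-b$ we have
\begin{equation}\label{e:circ}
a\circ b=a+\lambda_a(b)=a+a\ast b+b.
\end{equation}
A \emph{skew sub-brace} is a common subgroup of $B_+$ and $B_\circ$. A \emph{strong left ideal} is a normal subgroup $L$ of $B_+$ invariant under all $\lambda_b$. It satisfies $b\circ L=b+L$ for all $b\in B$, and so is a skew sub-brace. It is an \emph{ideal} if it is normal in $B_\circ$ as well. Quotients of strong left ideals are taken additively.

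\begin{notation}
We write $\B=B_+\rtimes_\lambda B_\circ$, with product $(a,b)(a',b')=(a+\lambda_b(a'),b\circ b')$, and identify $a\in B_+$ with $(a,0)$. The strong left ideals are then the normal subgroups of $\B$ contained in $B_+$. For a strong left ideal $L$ we put $\mathfrak L=L_+\rtimes_\lambda L_\circ\le\B$. Brackets always denote group commutators, with $[g,x]=gxg^{-1}x^{-1}$. Thus
\begin{equation}\label{e:comm}
[(a,0),b]=a+b-a-b\qquad\text{and}\qquad[(0,a),b]=a\ast b.
\end{equation}
\end{notation}

The following terminology agrees with that of \cite{fitw}.

\begin{definition}\label{d:series}
A series $B=L_0\ge\cdots\ge L_n=\{0\}$ of skew sub-braces is \emph{abelian} if $a+b-a-b$ and $a\ast b$ belong to $L_{i+1}$ whenever $i<n$ and $a,b\in L_i$. We say that $B$ is \emph{weakly soluble} if it has an abelian series, and \emph{strongly left soluble} if it has one consisting of strong left ideals. It is \emph{left nilpotent of nilpotent type} if it has a series of strong left ideals in which the same condition holds for all $a\in B$ and $b\in L_i$.
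\end{definition}

By \eqref{e:comm}, for a series of strong left ideals these two conditions read $[\mathfrak L_i,L_i]\le L_{i+1}$ and $[\B,L_i]\le L_{i+1}$, respectively.

\subsection{Groups of finite Morley rank}
We work in a structure of finite Morley rank, and refer to \cite{bn,poizat} for background. \emph{Definable} means interpretable with parameters. A group is \emph{connected} if it is definable and has no proper definable subgroup of finite index. Connectedness is preserved by definable images and extensions. For definable groups $H\le G$ we have $\RM(G)=\RM(H)+\RM(G/H)$, so a proper definable subgroup of a connected group has smaller rank.

A definable group is connected exactly when its underlying set has Morley degree~$1$ \cite[Theorem 5.12]{bn}. Hence, for a definable skew brace $L$, if one of $L_+$ and $L_\circ$ is connected then so is the other. In this case we call $L$ \emph{connected}.

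The facts we need are due to Zilber, Nesin and Macintyre.

\begin{theorem}\label{t:facts}
In a structure of finite Morley rank, the following hold.
\begin{enumerate}[(i)]
\item If $X$ and $H$ are subgroups of a definable group and $H$ is connected, then $[X,H]$ is definable and connected \cite[Corollary 5.29]{bn}.
\item The derived subgroup of a connected soluble group is nilpotent \cite[Corollary~3.19]{poizat}.
\item Let an infinite definable abelian group $T$ act definably and faithfully on an infinite definable abelian group $V$ which has no infinite proper definable $T$-invariant subgroup. Then there are a definable field $K$, a definable isomorphism $V\cong K_+$ and a definable embedding $T\to K^\times$ under which the action is multiplication \cite[Theorem 3.7]{poizat}.
\item An infinite definable field is algebraically closed. In characteristic $0$, it has no non-trivial proper definable additive subgroup \cite[Theorem 3.1 and Corollary~3.3]{poizat}.
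\end{enumerate}
\end{theorem}

The rest of this section is needed only in the soluble case. By a \emph{section} of a definable group $G$ we mean a quotient $S/R$, where $R\unlhd S\le G$ are definable.

\begin{definition}
Let $K$ be an infinite definable field. A definable group \emph{avoids $K^\times$} if none of its infinite sections is definably isomorphic to a section of $K^\times$.
\end{definition}

\begin{lemma}\label{l:closure}
The class of definable groups avoiding $K^\times$ is closed under sections and extensions.
\end{lemma}
\begin{proof}
Closure under sections is clear. Suppose that $N\unlhd G$ and $G/N$ avoid $K^\times$, and let $X=S/R$ be a section of $G$ definably isomorphic to a section of $K^\times$. Put $Y=(S\cap N)R/R$. Then
$$Y\cong(S\cap N)/(R\cap N)\qquad\text{and}\qquad X/Y\cong SN/RN$$
are sections of $N$ and of $G/N$, respectively. Both are definably isomorphic to sections of $K^\times$, so both are finite. Hence $X$ is finite.
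\end{proof}

We shall use Lemma \ref{l:closure} without further mention.

\begin{lemma}\label{l:fields}
If $F$ and $K$ are infinite definable fields with $\RM(F)\ge\RM(K)$, then $F_+$ avoids $K^\times$.
\end{lemma}
\begin{proof}
Suppose that an infinite section $S/R$ of $K^\times$ is definably isomorphic to a section of $F_+$. If $F$ has characteristic $p>0$, then $x\mapsto x^p$ maps $S$ into $R$ with finite kernel. So $\RM(S)\le\RM(R)$, a contradiction.

If $F$ has characteristic $0$, then $S/R\cong F_+$ definably by Theorem \ref{t:facts}(iv). As $\RM(F)\ge\RM(K)$, the group $R$ is finite and $S$ has finite index in $K^\times$. But $K$ is algebraically closed, so $K^\times$ has infinitely many torsion elements, and then so does $S$. Thus $S/R$ is not torsion-free, again a contradiction.
\end{proof}

The next lemma is an instance of the usual argument for passing a property down the lower central series (compare \cite{robinson}).

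\begin{lemma}\label{l:central}
Let $G$ be a definable group, $N$ a connected nilpotent normal subgroup with $[G,N]=N$, and $Z\le N\cap Z(G)$ a definable subgroup. If $N/Z$ avoids $K^\times$, then so does $N$.
\end{lemma}
\begin{proof}
Put $N_0=G$ and $N_{i+1}=[N_i,N]$. Then $N=N_1\ge N_2\ge\cdots$ is the lower central series of $N$, and its terms are definable by Theorem \ref{t:facts}(i). Let $i\ge1$. For $g\in N_{i-1}$, the identity $[g,xy]=[g,x]\,x[g,y]x^{-1}$ shows that
$$N/Z\longrightarrow N_i/N_{i+1},\qquad xZ\longmapsto[g,x]N_{i+1}$$
is a well-defined definable homomorphism. The images of these maps are connected and generate the abelian group $N_i/N_{i+1}$. A finite product of images of maximal rank contains every image, by connectedness. So $N_i/N_{i+1}$ is a definable quotient of a finite power of $N/Z$, and avoids $K^\times$. As $N$ is nilpotent, the result follows.
\end{proof}

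\section{Left chief series}\label{sec:3}
Let $B$ be a connected skew brace of finite Morley rank. We recall a notion from \cite{fitw}.

\begin{definition}
A \emph{left chief factor} of $B$ is a quotient $L/M$, where $M<L$ are connected strong left ideals with no connected strong left ideal strictly between them. A \emph{$B$-left chief series} of a connected strong left ideal $L$ is a series $L=L_0>\cdots>L_n=\{0\}$ whose factors are left chief factors. The \emph{left chief length} of $B$ is the greatest length of such a series for $L=B$.
\end{definition}

These series exist because the rank is finite. Taking connected components shows that a left chief factor has no infinite proper definable $\B$-invariant subgroup.

\begin{lemma}\label{l:chief}
Suppose that $B$ is bisoluble, and let $V=L/M$ be a left chief factor not centralised by $\B$. Then $V$ is definably isomorphic to $K_+$ for an infinite definable field $K$, and $\B$ acts on it through a definable homomorphism $\chi:\B\to K^\times$.
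\end{lemma}
\begin{proof}
The group $G=\B/M$ is connected and soluble. By Theorem \ref{t:facts}(i), each of $[G,V]$ and $[G',V]$ is connected and normal in $G$, hence trivial or equal to $V$. So $V=[G,V]\le G'$. Since $G'$ is nilpotent by Theorem \ref{t:facts}(ii), we have $[G',V]<V$, whence $[G',V]=1$. Thus $V$ and $G/C_G(V)$ are abelian. Both are connected and non-trivial, hence infinite, and Theorem \ref{t:facts}(iii) applies.
\end{proof}

\section{Bisoluble skew braces of finite Morley rank}\label{sec:4}
We first show that avoiding $K^\times$ passes from the additive to the multiplicative group.

\begin{lemma}\label{l:transfer}
Let $B$ be a connected bisoluble skew brace of finite Morley rank, $L$ a connected strong left ideal, and $K$ an infinite definable field. If $L_+$ avoids $K^\times$, then so does $L_\circ$.
\end{lemma}
\begin{proof}
We use induction on $\RM(L)$. We may assume $L\ne\{0\}$ and choose a left chief factor $V=L/M$. Then $V$ avoids $K^\times$, and so does $M_\circ$ by induction.

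Let $R\unlhd L_\circ$ be the kernel of the $\lambda$-action of $L_\circ$ on $V$. By \eqref{e:circ}, the map $a\mapsto a+M$ is a definable homomorphism $R\to V$ with kernel $R\cap M_\circ$. So $R$ avoids $K^\times$, and we may assume $R\ne L_\circ$. By Lemma \ref{l:chief} we can then identify $V$ with the additive group of a field $F$, on which $L_\circ$ acts through a definable homomorphism $\psi:L_\circ\to F^\times$ with kernel $R$.

If $a\in L$ and $\psi(a)\ne1$, the affine map $x\mapsto(a+M)+\psi(a)x$ of $V$ has a fixed point $b+M$. By \eqref{e:circ} this means that $a\circ b\in b+M=b\circ M$, so
$$\psi(a)=\psi(b^{-1}\circ a\circ b)\in\psi(M).$$
Therefore $L_\circ/R\cong\psi(L)=\psi(M)$ is a definable quotient of $M_\circ$. Hence it avoids $K^\times$, and so does $L_\circ$.
\end{proof}

\begin{theorem}\label{t:sol}
For a connected skew brace $B$ of finite Morley rank, the following are equivalent:
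\begin{enumerate}[(i)]
\item $B$ is bisoluble.
\item $B$ is strongly left soluble.
\item $B$ is weakly soluble.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (ii) implies (iii). Given an abelian series, \eqref{e:circ} shows that $a\mapsto a+L_{i+1}$ is a homomorphism from either group of $L_i$ onto the abelian group $L_i/L_{i+1}$, with kernel $L_{i+1}$. So (iii) implies (i).

Assume (i), so that $\B$ is connected and soluble. Let $L\ne\{0\}$ be a connected strong left ideal, and put $P=\B'\mathfrak L$. This is a definable normal subgroup of $\B$. By Theorem~\ref{t:facts}(i), the group $[P,L]$ is a connected strong left ideal, and $[\mathfrak L,L]\le[P,L]\le L$. It suffices to show that $[P,L]<L$: starting from $B$ and iterating, we then reach $\{0\}$ along an abelian series of strong left ideals.

Suppose that $[P,L]=L$. Then $L\le\B'$, so $L_+$ is nilpotent by Theorem \ref{t:facts}(ii). Take a $B$-left chief series $L=L_0>\cdots>L_n=\{0\}$, and note that $P$ does not centralise $L_0/L_1$. Among the factors not centralised by $P$, choose one of least rank. Let $K$ and $\chi:\B\to K^\times$ be given by Lemma \ref{l:chief} for this factor.

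\begin{claim}
$L_+$ avoids $K^\times$.
\end{claim}
\begin{claimproof}
We show by induction on $i$ that $L/L_i$ avoids $K^\times$. This is trivial for $i=0$; assume it for some $i<n$. If $P$ centralises $L_i/L_{i+1}$, apply Lemma \ref{l:central} with $G=P/L_{i+1}$, $N=L/L_{i+1}$ and $Z=L_i/L_{i+1}$. Otherwise $L_i/L_{i+1}$ is the additive group of a definable field by Lemma \ref{l:chief}, of rank at least $\RM(K)$ by our choice. It avoids $K^\times$ by Lemma \ref{l:fields}, and hence so does $L/L_{i+1}$.
\end{claimproof}

By Lemma \ref{l:transfer}, the group $L_\circ$ avoids $K^\times$. Its image under $a\mapsto\chi(0,a)$ is therefore finite and connected, hence trivial. But $\chi$ is also trivial on $\B'$, which contains $L_+$. So $\chi$ is trivial on $P$, contrary to the choice of the factor.
\end{proof}

\begin{remark}\label{r:length}
The abelian series just constructed is strictly decreasing and has connected terms, so its length is at most the left chief length of $B$. Its first proper term is an ideal, being the kernel of a homomorphism from $B_\circ$. If the left chief length is at most~$2$, we thus get an abelian series of ideals, that is, $B$ is \emph{soluble}. This recovers \cite[Proposition~4.6]{fitw}.
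\end{remark}

\section{Binilpotent skew braces of finite Morley rank}\label{sec:5}
Here we use two copies of $B_\circ$ inside $\B$, namely
$$H=\{(0,b):b\in B\}\qquad\text{and}\qquad D=\{(b,b):b\in B\}.$$
That $b\mapsto(b,b)$ is a homomorphism from $B_\circ$ follows from \eqref{e:circ}. We have $D\cap H=1$, and since $(a,b)=(a-b,0)(b,b)=(a,a)(0,a^{-1}\circ b)$, also
\begin{equation}\label{e:tri}
\B=B_+H=B_+D=DH.
\end{equation}

The following lemma concerns abstract groups, so no definability is involved. Its second claim is the classical Frattini argument for splitting over an abelian normal subgroup with nilpotent quotient.

\begin{lemma}\label{l:product}
Let $K$ be a field, and let $G$ be a group with a normal subgroup $V=K_+$ on which it acts by conjugation through a homomorphism $\chi:G\to K^\times$. Suppose that $G/V$ is nilpotent and that $G=XY$ for nilpotent subgroups $X$ and $Y$. Then $\chi(X)=1$ or $\chi(Y)=1$.
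\end{lemma}
\begin{proof}
Suppose not. For $g\in G$ and $v\in V$ we have
\begin{equation}\label{e:scalar}
[g,v]=(\chi(g)-1)v.
\end{equation}
Iterating this with $g\in Y\setminus\ker\chi$, we see that $Y\cap V$ is trivial, as $Y$ is nilpotent. By Zorn's lemma there is a subgroup $C\ge Y$ maximal subject to meeting $V$ trivially. It embeds in $G/V$, so it is nilpotent. Identify the coset space $VC/C$ with $K$ via $xC\leftrightarrow x$ for $x\in V$. Then $vc\in VC$ acts on it as the affine map $x\mapsto v+\chi(c)x$.

\begin{claim}\label{c:fix}
Every nilpotent subgroup $E\le VC$ with $\chi(E)\ne1$ fixes a point of $VC/C$.
\end{claim}
\begin{claimproof}
The group $\bar E$ of affine maps induced by $E$ contains a map $e$ of slope $t\ne1$. Commutation with $e$ multiplies translations by $t-1$, so the nilpotent group $\bar E$ contains no non-trivial translation. As commutators of affine maps are translations, $\bar E$ is abelian. It therefore fixes the unique fixed point of $e$.
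\end{claimproof}

\begin{claim}\label{c:split}
$VC=G$.
\end{claim}
\begin{claimproof}
If $v\in V$ normalises $C$, then $[C,v]\le C\cap V$ is trivial, so $v$ is trivial by \eqref{e:scalar}. Hence $N_G(C)=C$ by maximality. Now let $g\in N_G(VC)$. By Claim \ref{c:fix} applied to $gCg^{-1}$, there is $v\in V$ with $gCg^{-1}\le vCv^{-1}$. Both groups are complements to $V$ in $VC$, so they are equal, and $g\in vN_G(C)\subseteq VC$. Thus $VC/V$ is self-normalising in the nilpotent group $G/V$, and must be all of it.
\end{claimproof}

By Claims \ref{c:fix} and \ref{c:split}, the group $X$ fixes a point of $G/C$. But $G=XY=XC$, so $X$ is transitive on $G/C$. This is impossible, since $G/C$ has $|K|>1$ points.
\end{proof}

\begin{theorem}\label{t:nil}
For a connected skew brace $B$ of finite Morley rank, binilpotency is equivalent to being left nilpotent of nilpotent type.
\end{theorem}
\begin{proof}
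Let $B$ be binilpotent, with a $B$-left chief series $B=L_0>\cdots>L_n=\{0\}$. We show that $\B$ centralises every factor. If not, let $i$ be least such that $V=L_i/L_{i+1}$ is not centralised, and put $G=\B/L_{i+1}$. Then $G/V\cong\B/L_i$ is nilpotent, because $\B/B_+\cong B_\circ$ is nilpotent and the factors between $B_+$ and $L_i$ are central. By Lemma~\ref{l:chief} we have $V\cong K_+$, and $\B$ acts through a non-trivial homomorphism $\chi:\B\to K^\times$.

The subgroup $[B_+/L_{i+1},V]$ is connected and normal in $G$. It is proper in $V$ by nilpotency of $B_+$, hence trivial. So $\chi(B_+)=1$, and \eqref{e:tri} gives
$$\chi(D)=\chi(H)=\chi(\B)\ne1.$$
The images of $D$ and $H$ in $G$ are nilpotent and have product $G$, contradicting Lemma~\ref{l:product}.

Conversely, if $B$ is left nilpotent of nilpotent type, then $B_+\le Z_n(\B)$ for some $n\ge1$. In particular $B_+$ is nilpotent. The $n$-th term $T=\gamma_n(H)$ of the lower central series of $H$ centralises $Z_n(\B)$, so it is normal in $\B=B_+H$. Now $\B/T$ is nilpotent, as $B_+T/T\le Z_n(\B/T)$ and $\B/B_+T\cong H/T$. Since $D\cap T=1$, the group $B_\circ\cong D$ embeds in $\B/T$ and is nilpotent too.
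\end{proof}

\section{Conclusion and future work}\label{sec:6}
For connected skew braces of finite Morley rank, weak solubility, strong left solubility and left nilpotency of nilpotent type are thus determined by the two underlying groups. Our argument does not show that the terms of the series in Theorem \ref{t:sol} are all normal in $B_\circ$. So it leaves open the following question, whose case of left chief length $3$ is the second part of \cite[Question 6.1]{fitw}.

\begin{question}
Does every connected bisoluble skew brace of finite Morley rank have an abelian series of ideals?
\end{question}

\end{document}
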